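\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\Ox}{\textsuperscript{16}O}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ff}[2]{#1^{\underline{#2}}}
\begin{document}
\begin{frontmatter}
\title{Exact eccentricity distribution for $\alpha$-clustered \Ox{} nuclei and elliptic flow fluctuations in \Ox-\Ox{} collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In this paper, we derive the exact joint distribution of the transverse size and the eccentricity $\epsilon_2$ for equal-weight sources in Gaussian clusters of any geometry. It gives all eccentricity cumulants and a sharp criterion for when clustering enhances $\epsilon_2\{2\}$. For head-on collisions of tetrahedral \Ox{} nuclei, we prove that $\epsilon_2\{2\}$ falls and the relative fluctuation $F(\epsilon_2)$ rises strictly with the compactness of the clusters. Under linear response, $F(v_2)$ is therefore a one-to-one measure of compactness in this model. We also obtain the exact generating function for the antisymmetrized $4\alpha$ state. The Pauli principle alone gives $F=0.745$, close to the value $0.749$ of a loosely clustered nucleus without antisymmetrization.
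\end{abstract}
\end{frontmatter}

\section{Introduction and methodology}
\label{sec1}

Collective flow in small systems is a central question in the study of the quark-gluon plasma, and it has now been measured in O-O collisions at the LHC~\cite{data}. These collisions also probe the structure of \Ox{}, which may consist of four $\alpha$-particles on a regular tetrahedron. Using IP-Glasma+MUSIC+iSS+UrQMD, the authors of Refs.~\cite{source,plb} found that elliptic flow fluctuations change when a Woods--Saxon profile is replaced by this geometry. The compactness of the clusters has been varied in other simulations~\cite{wang,hu,menon}. Analytic studies express $\langle\epsilon_2^2\rangle$ through the two-body density, at leading order in the fluctuations~\cite{duguet,mehrabpour}. At that order, the Pauli principle is known to lower $\langle\epsilon_2^2\rangle$~\cite{bgl,bofos,ding,deng}. Flow fluctuations, however, also involve the fourth moment. The full distribution is known for sources in a single Gaussian, where it is the power distribution~\cite{ollitrault,yan} or its elliptic extension~\cite{yop}. In this paper, we obtain it for clustered nuclei, and use it to determine the sign and size of the cluster effect.

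We consider $N$ pointlike sources of equal weight in the transverse plane. Source $i$ is drawn independently from a Gaussian with centre $\mu_i$ and variance $\sigma^2$ per direction. We call the set of centres the skeleton. With bars denoting centroids, we define
\begin{equation}
S=\frac{1}{2\sigma^2}\sum_i(x_i-\bar x)(x_i-\bar x)^{\rm T},\qquad
\Omega=\frac{1}{2\sigma^2}\sum_i(\mu_i-\bar\mu)(\mu_i-\bar\mu)^{\rm T}.
\end{equation}
The size and eccentricity of an event are $T=\tr S$ and $\epsilon_2=|q|/T$, where $q=S_{xx}-S_{yy}+2iS_{xy}$. The same expressions with $\Omega$ in place of $S$ define the compactness $\lambda=\tr\Omega$ and the skeleton eccentricity $e$. The number of independent positions is $n=N-1$. It is $n=N-2$ if the two nuclei are recentred separately and collide at impact parameter $b=0$. We take $n\ge2$ and write $\beta=(n+1)/2$.

Once the skeleton is given, this description covers three situations.
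\begin{itemize}
\item All nucleons participate. This is the additive ultracentral limit used in Refs.~\cite{duguet,deng}, here with the Gaussian clusters of Ref.~\cite{menon}.
\item At any $b$, nucleons are wounded independently, with a probability that is set by their cluster or is a Gaussian of fixed width in their position. The wounded nucleons again follow Gaussians of a common width.
\item At any $b$, sources are drawn from the CGC-like product $T_AT_B$ of thickness functions. For Gaussian clusters, this product is a positive sum of Gaussians of a common width, centred at the midpoints of cluster pairs.
\end{itemize}

We use $\epsilon_2\{2\}^2=\langle\epsilon_2^2\rangle$ and $\epsilon_2\{4\}^4=2\langle\epsilon_2^2\rangle^2-\langle\epsilon_2^4\rangle$. The relative fluctuation is defined as in Ref.~\cite{plb},
\begin{equation}
F=\sqrt{\frac{1-\rho^2}{1+\rho^2}},\qquad \rho=\frac{\epsilon_2\{4\}}{\epsilon_2\{2\}}.
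\end{equation}
For a linear response $v_2=\kappa\epsilon_2$, one has $F(v_2)=F(\epsilon_2)$ whatever the constant $\kappa$. We assume this response when we speak of flow, and we perform no hydrodynamic simulation. Below, $(a)_p$ and $\ff{a}{p}$ are the rising and falling factorials.

\section{Results and discussions}

\subsection{Distribution for an arbitrary cluster geometry}

Our main result, proved in \ref{appA}, is that the joint distribution of $T$ and $\epsilon_2$ is generated exactly by four steps.
\begin{enumerate}
\item Draw $j$ from a Poisson distribution with mean $\lambda$.
\item Draw an integer $0\le k\le j/2$ with probability
\begin{equation}
P(k|j)=\frac{(n)_j}{2^j\,(n/2)_j}\;\frac{\ff{j}{2k}}{4^k\,k!\,(\beta)_k}.
\label{eq:pkj}
\end{equation}
\item Draw $l$ from a binomial distribution with $k$ trials and probability $e^2$.
\item Draw independently $T$ from a gamma distribution of shape $n+j$ and unit scale, and $\epsilon_2^2$ from the distribution ${\rm Beta}(l+1,\beta-1+k-l)$.
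\end{enumerate}
If $w_k$ is the Poisson average of Eq.~\eqref{eq:pkj}, the eccentricity distribution is thus
\begin{equation}
P(\epsilon_2)=\sum_{k\ge0}w_k\sum_{l=0}^{k}\binom{k}{l}e^{2l}(1-e^2)^{k-l}\,
\frac{2\epsilon_2^{2l+1}(1-\epsilon_2^2)^{\beta-2+k-l}}{B(l+1,\beta-1+k-l)}.
\label{eq:main}
\end{equation}
The geometry enters only through $\lambda$ and $e$. For $\lambda=0$, Eq.~\eqref{eq:main} is the power distribution~\cite{yan}. In statistical language, $S$ is a noncentral Wishart matrix~\cite{james}, whose eigenvalue ratio has a known density in terms of zonal polynomials~\cite{waikar}. The results below rest on the positive mixture in Eq.~\eqref{eq:main}, whose beta-binomial form we borrow from the Wright--Fisher diffusion~\cite{ethier}.

The two lowest moments follow from
\begin{equation}
\langle Q_r(\epsilon_2^2)\rangle=\Phi_r(\lambda)\,Q_r(e^2),\qquad r=1,2,
\label{eq:transfer}
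\end{equation}
where $Q_1(x)=1-\beta x$, $Q_2(x)=1-2(\beta+1)x+\frac12(\beta+1)(\beta+2)x^2$, and
\begin{equation}
\Phi_r=\left\langle\frac{\ff{j}{2r}}{(n+j)_{2r}}\right\rangle
=\frac{\lambda^{2r}}{(2r-1)!}\int_0^1 y^{2r-1}(1-y)^{n+2r-1}\exp(-\lambda y)\,dy.
\label{eq:phi}
\end{equation}
The first form shows that $\Phi_r$ increases strictly from 0 to 1 with $\lambda$. For $r=1$, one finds
\begin{equation}
\epsilon_2\{2\}^2=\frac{2}{n+1}+\Phi_1(\lambda)\left(e^2-\frac{2}{n+1}\right).
\label{eq:sign}
\end{equation}
Hence, relative to the same number of sources in one round Gaussian, \emph{clustering enhances $\epsilon_2\{2\}$ if and only if $e^2>2/(n+1)$}. This threshold does not depend on the compactness. It also fixes the sign of the size-shape correlation,
\begin{equation}
{\rm Cov}(T,\epsilon_2^2)=\lambda\,\Phi_1'(\lambda)\left(e^2-\frac{2}{n+1}\right).
\label{eq:cov}
\end{equation}
Further, the probability that $\epsilon_2$ exceeds any given value is nondecreasing in $e$ (\ref{appB}). This ordering carries over to $v_2$ for any increasing response, linear or not. For an event class, the moments in Eq.~\eqref{eq:transfer} are averaged over the skeletons in that class.

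\subsection{Tetrahedral \Ox{}}

Let the clusters have root-mean-square radius $r_\alpha=\sqrt3\,\sigma$ and sit at the vertices $R_1,\dots,R_4$ of a tetrahedron of side $d$. The matrix $\sum_aR_aR_a^{\rm T}$ equals $d^2/2$ times the identity. When all nucleons participate at $b=0$, \emph{every} pair of orientations therefore gives
\begin{equation}
e=0,\qquad n=30,\qquad \lambda=12\,d^2/r_\alpha^2 .
\end{equation}
No average over orientations is needed, and Eq.~\eqref{eq:main} becomes a positive mixture of power distributions,
\begin{equation}
P(\epsilon_2)=\sum_{k\ge0}w_k\;2(\beta-1+k)\,\epsilon_2\,(1-\epsilon_2^2)^{\beta-2+k}.
\label{eq:tetra}
\end{equation}
In \ref{appB}, we prove three properties of Eq.~\eqref{eq:tetra} for every $n\ge2$.
\begin{enumerate}
\item[(i)] The probability that $\epsilon_2$ exceeds any given value decreases with $\lambda$. No other geometry with the same $n$ and $\lambda$ makes it smaller.
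\item[(ii)] The ratio $\rho^4$ decreases strictly from $2/(\beta+1)$ to 0 as $\lambda$ goes from 0 to $\infty$. Thus $\epsilon_2\{4\}$ is always real, and \emph{$F$ increases strictly with $d/r_\alpha$}.
\item[(iii)] For $\lambda>0$, one has $\rho^4<2\epsilon_2\{2\}^2/(1+\epsilon_2\{2\}^2)$. Every power distribution gives equality, so clustering cannot be absorbed into an effective number of sources.
\end{enumerate}
Property (ii) turns the sensitivity seen in Ref.~\cite{source} into an invertible relation between $F(v_2)$ and $d/r_\alpha$ in this limit. Table~\ref{tab1} shows the values for the three geometries of Ref.~\cite{menon}. The default one has the side length and cluster radius of Ref.~\cite{plb}.

\begin{table}[t]
\centering\small
\begin{tabular}{lc|cccc|cc}
\hline
 & & \multicolumn{4}{c|}{Not antisymmetrized} & \multicolumn{2}{c}{Antisymmetrized}\\
 & & \multicolumn{4}{c|}{(exact)} & \multicolumn{2}{c}{(leading order)}\\
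Geometry & $\lambda$ & $\Phi_1$ & $\Phi_2$ & $\epsilon_2\{2\}$ & $F$ & $\epsilon_2\{2\}$ & $F$\\
\hline
No clusters & 0 & 0 & 0 & 0.254 & 0.695 & 0.209 & 0.738\\
Loose & 30 & 0.23582 & 0.04725 & 0.222 & 0.749 & 0.205 & 0.755\\
Default & 50 & 0.37559 & 0.12540 & 0.201 & 0.781 & 0.194 & 0.778\\
Compact & 82 & 0.52271 & 0.25200 & 0.175 & 0.814 & 0.174 & 0.811\\
\hline
\end{tabular}
\caption{Head-on O-O collisions with all nucleons participating, from Eqs.~\eqref{eq:transfer} and~\eqref{eq:LO}. The clustered geometries have $(d,r_\alpha)=(3.04,1.93)$, $(3.42,1.676)$ and $(3.71,1.42)$~fm, and $\lambda$ is rounded to an integer. The exact antisymmetrized values for $\lambda=0$ are given in Eq.~\eqref{eq:shell}.}
\label{tab1}
\end{table}

One observes that intact tetrahedra lower $\epsilon_2\{2\}$, whereas Ref.~\cite{source} finds a larger eccentricity with clusters in the (0-30)\% multiplicity classes. Equation~\eqref{eq:sign} shows how the sign can reverse. As an example, let each nucleus have one cluster pointing outwards along the impact parameter, and let these two clusters be spectators. With $R=d\sqrt{3/8}$, the six remaining centres have variance $(b/2-R/3)^2$ along this direction and $4R^2/9$ across it. Hence
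\begin{equation}
e=\frac{|16R^2-(3b-2R)^2|}{16R^2+(3b-2R)^2},\qquad n=23 .
\end{equation}
For the default geometry, this exceeds the threshold for all $b<3.4$~fm. At $b=1.4$~fm, it gives $\epsilon_2\{2\}=0.56$, against $0.29$ for a single Gaussian. This suggests that the simulated enhancement comes from the partial overlap of the tetrahedra. We have not carried out the average over a multiplicity class.

\subsection{Effect of the Pauli principle}

So far the nucleons have been sampled independently, as in the cluster models of Refs.~\cite{plb,menon} apart from a minimum separation. We now place the same Gaussian orbitals in a Slater determinant, which gives the Brink state~\cite{brink}. Let $M$ be a symmetric transverse matrix, extended by zeros to three dimensions, and let $K=(1+M)^{-1}$. In \ref{appC}, we show that for one recentred nucleus
\begin{equation}
\langle\exp(-\tr MS)\rangle=(\det K)^{15/2}\exp[4c\tr(K-1)]\left[\frac{D(cK)}{D(c)}\right]^4,
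\label{eq:brink}
\end{equation}
where $c=d^2/8\sigma^2=\lambda/32$ and
\begin{equation}
D(X)=\sum_{\pi}{\rm sgn}(\pi)\exp(\tr X\Pi_\pi).
\end{equation}
The sum runs over the 24 permutations of the vertices, and $\Pi_\pi$ is the orthogonal matrix that performs $\pi$. Averaged over orientations, Eq.~\eqref{eq:brink} determines every moment of $\epsilon_2$ exactly through Eq.~\eqref{eq:quad}.

As $d\to0$, the Brink state becomes the unclustered closed shell of the harmonic oscillator~\cite{perring}, and Eq.~\eqref{eq:brink} tends to $(\det K)^{23/2}$. For two nuclei, this is the power distribution with $n=46$ instead of 30, so that
\begin{equation}
\epsilon_2\{2\}=\sqrt{2/47}=0.206,\qquad F=\sqrt5/3=0.745 .
\label{eq:shell}
\end{equation}
Interestingly, this value of $F$ is within 0.005 of that of the loose tetrahedron, the geometry that describes the measured $v_2\{2\}$ best in Ref.~\cite{menon}. A rise of $F$ of this size is therefore not, by itself, evidence of clustering. The two cases can still be told apart. The closed shell gives equality in (iii) and has ${\rm Cov}(T,\epsilon_2^2)=0$, while the tetrahedron of Eq.~\eqref{eq:tetra} gives strict inequality and a negative covariance.

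The Pauli effect can also be separated exactly from that of the radial profile. For this comparison we omit the recentring. Independent nucleons with the closed-shell one-body density obey Eq.~\eqref{eq:tetra} with $n=32$ and a binomial $j$ (\ref{appC}). They give $(\epsilon_2\{2\},F)=(0.233,0.725)$. The Slater determinant with the same density gives $(0.202,0.750)$, and the default tetrahedron gives $(0.197,0.783)$. Antisymmetry alone thus reproduces about 87\% of the apparent cluster effect on $\epsilon_2\{2\}$, but only about 43\% of that on $F$.

For finite $d$, the last two columns of Table~\ref{tab1} evaluate Eq.~\eqref{eq:brink} at leading order in the fluctuations~\cite{gbo}, keeping all exchange terms. These entries are approximate. For the closed shell and the three tetrahedra without antisymmetrization, the same expansion agrees with the exact values to 0.003 in $\epsilon_2\{2\}$ and 0.008 in $F$. With antisymmetry, the loose, default and compact geometries raise $F$ by 0.017, 0.040 and 0.073. Without it, the shifts are 0.054, 0.085 and 0.119. Finally, if the state is projected on $J^\pi=0^+$, every moment of $\epsilon_2$ departs from its closed-shell value only at order $d^4$ or higher (\ref{appC}).

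\section{Summary}

We have derived the exact distribution of size and eccentricity for Gaussian clusters in any geometry. Clustering enhances $\epsilon_2\{2\}$ precisely when the skeleton satisfies $e^2>2/(n+1)$. In head-on O-O collisions, the tetrahedron suppresses $\epsilon_2$, and $F$ grows strictly with its compactness. The Pauli principle acts in the same direction and imitates a loosely clustered nucleus. These results assume pointlike sources of equal weight, and linear response is needed to identify $F(v_2)$ with $F(\epsilon_2)$. Within these assumptions, elliptic flow fluctuations measure the cluster compactness, provided that the unclustered reference is antisymmetrized.

\appendix
\section{Derivation of the distribution}
\label{appA}

An orthogonal change of variables that isolates the centroid, or the two centroids, gives $S=\sum_{i=1}^nz_iz_i^{\rm T}$. The $z_i$ are independent Gaussian vectors of variance $1/2$ per direction, and $\sum_i\langle z_i\rangle\langle z_i\rangle^{\rm T}=\Omega$. Gaussian integration yields
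\begin{equation}
\langle\exp(-\tr MS)\rangle=(\det K)^{n/2}\exp[\tr\Omega(K-1)].
\end{equation}
Let $M$ have eigenvalues $t\pm m$, and set $u=1+t$ and $\Delta=u^2-m^2$. Averaging over the direction of the axes of $M$, we obtain
\begin{equation}
G(t,m)\equiv\langle\exp(-tT)I_0(m|q|)\rangle
=\Delta^{-n/2}\exp\!\Big(\frac{\lambda u}{\Delta}-\lambda\Big)I_0\Big(\frac{\lambda em}{\Delta}\Big).
\label{eq:G}
\end{equation}
Collecting powers of $\lambda$ writes this as a Poisson average,
\begin{equation}
G=\Big\langle\Delta^{-n/2-j}\sum_r\frac{\ff{j}{2r}}{4^r\,r!^2}\,u^{j-2r}(em)^{2r}\Big\rangle_j .
\label{eq:Gj}
\end{equation}
With $C_{pr}=p!^2/[r!^2(p-r)!]$, the coefficient of $m^{2p}$ gives
\begin{equation}
\langle|q|^{2p}\exp(-tT)\rangle=\Big\langle u^{-n-j-2p}\sum_{r=0}^pC_{pr}\,e^{2r}\,4^{p-r}\,\ff{j}{2r}\,(n/2+j)_{p-r}\Big\rangle_j .
\label{eq:mom}
\end{equation}

We now compute the same quantity for the four-step construction. The gamma distribution gives $\langle T^{2p}\exp(-tT)\,|\,j\rangle=(n+j)_{2p}\,u^{-n-j-2p}$. The beta distribution has $p$th moment $(l+1)_p/(\beta+k)_p$. Since $(l+1)_p=p!\sum_r\binom pr\binom lr$, and $\binom lr$ has binomial average $\binom kr e^{2r}$,
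\begin{equation}
\langle\epsilon_2^{2p}\,|\,k\rangle=\sum_{r=0}^pC_{pr}\,e^{2r}\,\frac{\ff{k}{r}}{(\beta+k)_p}.
\label{eq:condk}
\end{equation}
The construction therefore reproduces Eq.~\eqref{eq:mom} if, for $0\le r\le p$,
\begin{equation}
\sum_kP(k|j)\frac{\ff{k}{r}}{(\beta+k)_p}=\frac{4^{p-r}\,\ff{j}{2r}\,(n/2+j)_{p-r}}{(n+j)_{2p}}.
\label{eq:key}
\end{equation}
To prove this, we use Gauss's summation of ${}_2F_1(-\frac j2,\frac{1-j}2;\beta;1)$,
\begin{equation}
Z(j,\beta)\equiv\sum_k\frac{\ff{j}{2k}}{4^k\,k!\,(\beta)_k}
=\frac{\Gamma(\beta)\,\Gamma(\beta+j-\frac12)}{\Gamma(\beta+\frac j2)\,\Gamma(\beta+\frac j2-\frac12)}.
\end{equation}
By the duplication formula, $Z(j,\beta)=2^j(n/2)_j/(n)_j$, so Eq.~\eqref{eq:pkj} is normalized. Both sides of Eq.~\eqref{eq:key} vanish if $j<2r$. Otherwise, shifting $k$ by $r$ turns the left side into
\begin{equation}
\frac{\ff{j}{2r}}{4^r(\beta)_{p+r}}\,\frac{Z(j-2r,\beta+p+r)}{Z(j,\beta)}
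=\frac{\ff{j}{2r}\,(n/2+j)_{p-r}}{4^r\,\big(\frac{n+j}2\big)_p\big(\frac{n+j+1}2\big)_p},
\end{equation}
which equals the right side. By uniqueness of the Laplace transform in $t$, the two distributions give the same $\langle\epsilon_2^{2p}f(T)\rangle$ for all $p$ and all bounded $f$. Since $\epsilon_2\le1$, they coincide.

For $r=1,2$, Eq.~\eqref{eq:condk} gives $\langle Q_r(\epsilon_2^2)\,|\,k\rangle=Q_r(e^2)\,\ff{k}{r}/(\beta+k)_r$. Equation~\eqref{eq:key} with $p=r$ then yields Eq.~\eqref{eq:transfer}. The integral in Eq.~\eqref{eq:phi} follows from $\langle\ff{j}{2r}f(j)\rangle=\lambda^{2r}\langle f(j+2r)\rangle$ and Euler's beta integral. Equation~\eqref{eq:cov} follows from $\langle T|j\rangle=n+j$ and ${\rm Cov}(j,f(j))=\lambda\,\partial_\lambda\langle f(j)\rangle$.

\section{Monotonicity properties}
\label{appB}

We use the fact that, if the ratio of two densities is increasing, the first gives the larger mean to every increasing function.

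Raising $l$ by one multiplies the density of $x=\epsilon_2^2$ by a factor proportional to $x/(1-x)$. The binomial variable $l$ increases in distribution with $e$. This proves the ordering in $e$. For $e=0$, the probability that $\epsilon_2^2>x$ at fixed $k$ is $(1-x)^{\beta-1+k}$, which decreases with $k$. The ratio $P(k|j+1)/P(k|j)\propto1/(j+1-2k)$ increases with $k$, and $j$ increases in distribution with $\lambda$. This proves (i).

For (ii), write $a=n/2+j$ and $\nu=n+j$. Equations~\eqref{eq:condk} and~\eqref{eq:key} give $\langle\epsilon_2^2\rangle=M_1$ and $\langle\epsilon_2^4\rangle=2M_2$, where $M_p=\langle g_p(j)\rangle$ and
\begin{equation}
g_1=\frac{4a}{(\nu)_2},\qquad g_2=\frac{16\,a(a+1)}{(\nu)_4}.
\end{equation}
The differences $g_p(j)-g_p(j+1)$ are $4j/(\nu)_3$ and $32j(a+1)/(\nu)_5$. Hence
\begin{equation}
M_1'(\lambda)=-4\lambda\Big\langle\frac1{(\nu+1)_3}\Big\rangle,\qquad
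M_2'(\lambda)=-32\lambda\Big\langle\frac{a+2}{(\nu+1)_5}\Big\rangle .
\end{equation}
Let $\langle\cdot\rangle_1$ and $\langle\cdot\rangle_2$ be normalized averages with the Poisson weights multiplied by $1/(\nu+1)_3$ and by $g_1$, respectively. For $\lambda>0$, the derivative of $M_2/M_1^2$ is positive if and only if
\begin{equation}
\Big\langle\frac{a+2}{(\nu+4)(\nu+5)}\Big\rangle_1<\langle\psi(j)\rangle_2,\qquad
\psi(j)=\frac{a+1}{(\nu+2)(\nu+3)} .
\label{eq:ineq}
\end{equation}
The left side is strictly smaller than $\langle\psi(j+2)\rangle_1$. The function $\psi$ is nonincreasing, because $\nu\le2a$. The probability that $j+2=i$ under the first weight, divided by the probability that $j=i$ under the second, is proportional to
\begin{equation}
\frac{i}{n/2+i}\cdot\frac{i-1}{n+i-1}.
\end{equation}
This is nondecreasing on $i=0,1,2,\dots$, so $\langle\psi(j+2)\rangle_1\le\langle\psi(j)\rangle_2$ and Eq.~\eqref{eq:ineq} holds. Thus $\rho^4=2-2M_2/M_1^2$ decreases strictly. It equals $2/(\beta+1)$ at $\lambda=0$. It tends to zero as $\lambda\to\infty$, since $M_1\sim4/\lambda$ and $M_2\sim16/\lambda^2$.

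For (iii), put $h=1/(\beta+k)$, so that $M_1=\langle h\rangle$ and $M_2=\langle h^2/(1+h)\rangle$. The function $h^2/(1+h)$ is strictly convex, and $k$ fluctuates when $\lambda>0$. Jensen's inequality gives $M_2>M_1^2/(1+M_1)$, which is (iii).

\section{The antisymmetrized state}
\label{appC}

\subsection*{Generating function}

In units where $2\sigma^2=1$, the orbitals are $\phi_a\propto\exp(-|x-R_a|^2/2)$, each occupied by four nucleons, and $\sum_aR_aR_a^{\rm T}$ is $2c$ times the identity. The expectation value of $\prod_i\exp(-x_i^{\rm T}Mx_i)$ is the fourth power of the determinant of
\begin{equation}
\langle\phi_a|\exp(-x^{\rm T}Mx)|\phi_{a'}\rangle
=(\det K)^{1/2}\exp\big[\tfrac14(R_a+R_{a'})^{\rm T}K(R_a+R_{a'})-R^2\big],
\end{equation}
divided by its value at $M=0$. The terms $R_a^{\rm T}KR_a/4$ factor out of the rows and columns and give $\exp(c\tr K)$. The remaining determinant is $\det[\exp(R_a^{\rm T}KR_{a'}/2)]=D(cK)$. The centre of mass factorizes as a Gaussian about the origin and contributes $(\det K)^{1/2}$. Removing this factor gives Eq.~\eqref{eq:brink}.

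Let $G_1(t,m)$ be Eq.~\eqref{eq:brink} averaged over $K\to OKO^{\rm T}$, with $O$ a uniform rotation. For two nuclei, $G=G_1^2$. Writing $T^{-2p}$ as a Laplace integral gives
\begin{equation}
\langle\epsilon_2^{2p}\rangle=\frac{4^p\,p!^2}{(2p-1)!\,(2p)!}\int_0^\infty dt\;t^{2p-1}\,\partial_m^{2p}G_1^2\Big|_{m=0}.
\label{eq:quad}
\end{equation}

On expanding the exponentials in the determinant, the lowest term comes from the monomials $1,x,y,z$. This gives $D(X)=4\det X+D_4(X)+\dots$, with $D_4$ of degree four, and hence the limit $(\det K)^{23/2}$.

For the projected $0^+$ state, the bra and the ket are rotated independently. Then $D(X)^4$ is replaced by the average of $D(OXO')^4$, in both the numerator and the denominator. The twelve even $\Pi_\pi$ are rotations, and the twelve odd ones are rotations multiplied by $-1$. The average of $D(OXO')$ is therefore odd in $X$, so $D_4$ averages to zero. Since $\det X$ is invariant, the ratio of averages is $(\det K)^4+O(c^2)$. Up to $O(c^2)$, $G$ is then Eq.~\eqref{eq:G} with $n=46$, $e=0$ and $\lambda$ replaced by $16c$. As $k=0$ unless $j\ge2$, each moment changes only at order $c^2\propto d^4$ or higher.

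The transverse one-body density of the closed shell is proportional to $(1+|x|^2)\exp(-|x|^2)$. For 32 independent nucleons without recentring, it gives $G=\Delta^{-16}[(1+u/\Delta)/2]^{32}$. This is Eq.~\eqref{eq:Gj} with $n=32$, $e=0$ and $j$ binomial with 32 trials and probability $1/2$. The proof of Eq.~\eqref{eq:main} holds for any distribution of $j$. Without recentring, the Slater determinant has $n=48$ and the tetrahedron has $n=32$.

\subsection*{Leading-order cumulants}

Define the cumulants of one nucleus by
\begin{equation}
\ln G_1=-\bar Tt+Ht^2+Vm^2-Utm^2+Wm^4+\dots
\end{equation}
They double for two nuclei. Expanding $T^{-2p}$ about its mean, as in Ref.~\cite{gbo}, gives at leading order
\begin{equation}
\epsilon_2\{2\}^2\simeq\frac{2V}{\bar T^2},\qquad
\rho^4\simeq\frac{4U}{V\bar T}-\frac{2W}{V^2}-\frac{8H}{\bar T^2}.
\label{eq:LO}
\end{equation}
Write $K-1=Y={\rm diag}(y+\eta,y-\eta,0)$, with $y=u/\Delta-1$ and $\eta=-m/\Delta$. Let $A_{pr}$ be the coefficient of $y^p\eta^r$ in $\ln G_1+\frac{15}2\ln\Delta$. Substitution gives
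\begin{align}
\bar T&=15+A_{10},\qquad H=\tfrac{15}2+A_{10}+A_{20},\qquad V=\tfrac{15}2+A_{10}+A_{02},\nonumber\\
U&=15+3A_{10}+2A_{20}+4A_{02}+A_{12},\\
W&=\tfrac{15}4+A_{10}+A_{20}+2A_{02}+A_{12}+A_{04}.\nonumber
\end{align}

The symmetric part of $\Pi_\pi$ has the form $\gamma_0+\gamma_1\hat n\hat n^{\rm T}$. With $s=\exp(-c)$, the five classes of permutations have the following signed weights in $D(c)\exp(-3c)$.
\begin{center}
\begin{tabular}{c|ccccc}
Class & identity & reflection & $C_3$ & $C_2$ & $S_4$\\
\hline
Weight & $1$ & $-6s^2$ & $8s^3$ & $3s^4$ & $-6s^4$\\
$(\gamma_0,\gamma_1)$ & $(1,0)$ & $(1,-2)$ & $(-\frac12,\frac32)$ & $(-1,2)$ & $(0,-1)$
\end{tabular}
\end{center}
The weights sum to $D_0=(1-s)^3(1+3s)$. In terms of the polar angles of $\hat n$, one has $\tr Y\Pi_\pi=y\xi+\eta\zeta$, where $\xi=2\gamma_0+\gamma_1\sin^2\theta$ and $\zeta=\gamma_1\sin^2\theta\cos2\varphi$. Let $[\,\cdot\,]$ denote the average with these weights, divided by $D_0$, and with $\hat n$ uniform on the sphere. Then
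\begin{align}
[\xi]&=\frac{2(1-s^2)^2}{D_0}, & [\xi^2]&=\frac{4(5-6s^2+2s^3-s^4)}{5D_0},\nonumber\\
[\zeta^2]&=-\frac{8s^2(1-s)(4+s)}{5D_0}, & [\zeta^4]&=-\frac{8s^2(64-27s-28s^2)}{35D_0},
\end{align}
and $[\xi\zeta^2]=\frac27[\zeta^2]$. The orientation average of $J=D(cK)/D(c)$ is $\bar J=[\exp(cy\xi+c\eta\zeta)]$.

The part of $J$ linear in $Y$ does not depend on the orientation. Hence $\ln\langle J^4\rangle=4\ln\bar J+6\,{\rm Var}(J_2)+O(Y^5)$, where $J_2$ is the quadratic part. Let $Y^\circ$ be the traceless part of $Y$, and let $E$ be the sum of squares of its diagonal elements in the frame of the three $C_2$ axes. At fixed $\tr Y^{\circ2}$, the class average of $(\hat n^{\rm T}Y^\circ\hat n)^2$ has slope $-1/12$, $-2/9$ and $1/3$ in $E$, for reflections, $C_3$ axes and coordinate axes, respectively. The orientation-dependent part of $J_2$ is thus $c^2\chi E/2$, with $\chi=2s^2(1-s)^2/D_0$. The only quartic invariant of $Y^\circ$ is $(\tr Y^{\circ2})^2$, and a uniaxial $Y^\circ$ fixes ${\rm Var}(E)=\frac{12}{175}(\tr Y^{\circ2})^2$. Since $\tr Y^{\circ2}=2\eta^2$ at $y=0$, we find
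\begin{align}
A_{10}&=8c+4c[\xi],\qquad A_{20}=2c^2([\xi^2]-[\xi]^2),\qquad A_{02}=2c^2[\zeta^2],\nonumber\\
A_{12}&=2c^3(\tfrac27-[\xi])[\zeta^2],\qquad
A_{04}=\tfrac16c^4([\zeta^4]-3[\zeta^2]^2)+\tfrac{72}{175}c^4\chi^2 .
\end{align}
As $c\to0$, $(\bar T,H,V,U,W)$ tends to $(23,\frac{23}2,\frac{23}2,23,\frac{23}4)$, as required by the closed-shell limit. For the default geometry, $c=25/16$ and the values are $(41.71,32.06,32.79,89.56,28.93)$.

\end{document}
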